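\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

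\title{One magic rectangle for every modulus\\ from algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mermin--Peres square is a linear system over $\ZZ/2$ that can be solved by unitary matrices but not by scalars. For odd moduli such systems were found only recently, and they depend on the modulus. We show that a single shape serves all moduli: for every prime $p$ the $4\times5$ magic rectangle has a finite-dimensional operator solution over $\ZZ/p$. The solution comes from an element of order $p$ in the algebraic $K_1$ of a finite ring. Using the cohomology of graph products we also show that the $8\times8$ magic square has a finite-dimensional operator solution over every $\ZZ/d$ and for every right-hand side. This gives perfect quantum strategies for linear system games whose classical value is bounded away from $1$ independently of the modulus.
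\end{abstract}

\section{Introduction}

An operator solution of a linear system over $\ZZ/d$ assigns to each variable a unitary matrix of order dividing $d$. Variables that share an equation must commute, and each equation must hold multiplicatively. The system is \emph{contextual} if it has an operator solution but no scalar solution. The basic example is the $3\times3$ square of Mermin and Peres \cite{Mermin,Peres}, defined over $\ZZ/2$. Okay \cite{Okay} attaches to each operator solution in $U(m)$ a class in a generalized cohomology theory $C(d,m)$, and the square gives a non-zero class for $d=2$, the Mermin class. The aim of this paper is to find what takes the place of the square for the other moduli.

For odd $d$ the square itself fails, and so does every construction from generalized Pauli matrices \cite{QW}. Chung, Okay and Sikora conjectured that no contextual system exists for odd $d$ \cite{COS}. Slofstra and Zhang \cite{SZ} found solutions for all $d$ on Hilbert spaces that may be infinite-dimensional. Finite-dimensional examples for small odd primes are due to J.~van Dobben de Bruyn and Roberson (see \cite{DDZ}). Examples for all $d$ were obtained independently by Ciardo \cite{Ciardo}, by Frembs \cite{Frembs}, and by J.~van Dobben de Bruyn, R.~van Dobben de Bruyn and Zeman \cite{DDZ}. In these three constructions the system depends on the modulus. For the groups used in \cite{DDZ} this cannot be avoided: we will see that a rectangle of fixed size has solutions in metabelian groups for only finitely many primes (Proposition \ref{pro:metabelian}).

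We show that one small system works for all primes. An $a\times b$ \emph{magic rectangle over $\ZZ/d$ with phase $\zeta$} is an array of matrices $A_{ij}\in U(m)$ with $A_{ij}^d=I_m$, commuting along rows and along columns, such that the first row multiplies to $\zeta I_m$ while all other rows and all columns multiply to $I_m$. An array of scalars of this kind exists only for $\zeta=1$.

\begin{customthm}{\ref{thm:45}}
Let $d\geq2$ and let $\zeta$ be a $d$-th root of unity of squarefree order. There is a $4\times5$ magic rectangle over $\ZZ/d$ with phase $\zeta$ in some $U(m)$. If $d$ is a prime $p$, its entries can be chosen to generate a finite $p$-group.
\end{customthm}

Thus nine equations in twenty variables, with coefficients $0$ and $1$, give a contextual system over every $\ZZ/d$. The proof has two steps. We first show that square-zero elements $\eta_1,\dots,\eta_b$ of a ring $R$ with $\sum_j\eta_j=0$ produce a $4\times b$ magic rectangle whose phase is the class
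$$
\kappa=[(1+\eta_1)\cdots(1+\eta_b)]\in K_1(R).
$$
This step combines the delooping of algebraic $K$-theory by infinite matrices \cite{Wagoner} with a decomposition of a rank-one projection into four square-zero operators, of the kind found in \cite{PT,WW}. We then show that $\kappa$ can have order $p$ when $b=5$. Here we use the $p$-torsion class in the Hochschild homology of a preprojective algebra that was predicted by Rains and established by Schedler \cite{Schedler}. We give a direct proof of the case we need.

A different argument reaches phases of arbitrary order, at the cost of a larger array.

\begin{customthm}{\ref{thm:88}}
Let $d\geq2$ and let $\zeta$ be any $d$-th root of unity. There is an $8\times8$ magic rectangle over $\ZZ/d$ with phase $\zeta$ in some $U(m)$.
\end{customthm}

This square comes from a fixed cell structure on the torus, so it provides a Mermin class for every $d$. The proof uses a finite-order version of the groups of Bestvina--Brady \cite{BB} and Leary \cite{Leary}. In both theorems $m$ is much larger than in \cite{Ciardo,Frembs,DDZ}. We bound the size of the system and make no attempt to optimize the dimension.

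In \S\ref{sec:rect} we collect elementary facts about rectangles and graphs and prove the metabelian obstruction. Theorem \ref{thm:45} is proved in \S\ref{sec:K1} and Theorem \ref{thm:88} in \S\ref{sec:surf}. In \S\ref{sec:app} we give applications to graph incidence systems, non-local games and $C(d,m)$-cohomology, and list the sizes that remain undecided.

\section{Magic rectangles and incidence systems}\label{sec:rect}

Throughout, $d\geq2$ and $\omega=e^{2\pi i/d}$. Operator solutions are always finite-dimensional.

\subsection{Rectangles in groups}

\begin{defn}\label{def:rect}
Let $G$ be a group and $J\in G$ a central element. An $a\times b$ \emph{magic rectangle over $\ZZ/d$ in $(G,J)$} is an array of elements $A_{ij}\in G$ such that
\begin{enumerate}
\item $A_{ij}^d=1$ for all $i,j$,
\item any two entries in the same row or the same column commute,
\item the product of the first row is $J$, and the product of every other row and of every column is $1$.
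\end{enumerate}
\end{defn}

Suppose that $G$ is finite, that $J$ has order $n$, and that $\zeta^n=1$. Inducing the character $J\mapsto\zeta$ from $\langle J\rangle$ to $G$ gives a unitary representation in which $J$ acts as $\zeta$. So a rectangle in $(G,J)$ gives a unitary rectangle with phase $\zeta$. The entrywise tensor product of two unitary rectangles is again a magic rectangle, and the phases multiply. A rectangle can be enlarged by adding rows and columns of identity matrices.

\subsection{Graphs}

Let $\Gamma$ be a finite connected graph with oriented edges, and let $\tau$ be a function from its vertices to $\ZZ/d$. The \emph{incidence system} $(\Gamma,\tau)$ has a variable for each edge and an equation for each vertex. An operator solution consists of matrices $A_e\in U(m)$ with $A_e^d=I_m$, commuting whenever the edges share a vertex, such that
$$
\prod_{e\text{ leaving }v}A_e\prod_{e\text{ entering }v}A_e^{-1}=\omega^{\tau(v)}I_m
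$$
for every vertex $v$. A scalar solution exists if and only if the total $|\tau|=\sum_v\tau(v)$ is zero. Magic rectangles are operator solutions for $K_{a,b}$, oriented from rows to columns. The following standard observation goes back to Arkhipov \cite{Arkhipov} for $d=2$.

\begin{lem}\label{lem:minor}
Suppose that $(\Gamma,\tau)$ has an operator solution and $|\tau|=\pm1$. If a connected graph $\Gamma'$ contains $\Gamma$ as a minor, then $(\Gamma',\tau')$ has an operator solution for every $\tau'$.
\end{lem}

\begin{proof}
Raising all the $A_e$ to the $k$-th power multiplies $\tau$ by $k$. Multiplying them by a scalar solution changes $\tau$ by any function of total zero. This settles the case $\Gamma'=\Gamma$.

In general $\Gamma'$ is obtained from $\Gamma$ by reversing edge contractions and adding edges. To an added edge we assign $I_m$. When a vertex $v$ is split into two adjacent vertices, we let the equation at one of them, with right-hand side $I_m$, determine the matrix on the new edge. This matrix is a product of powers of the commuting matrices at $v$, and the equation at the other new vertex holds with right-hand side $\omega^{\tau(v)}I_m$. Neither operation changes the total.
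\end{proof}

\subsection{Metabelian groups}

The Pauli groups are metabelian, and so are their extensions by diagonal matrices used in \cite{DDZ}. The next result explains why we need other groups. It is not used in the later proofs.

\begin{pro}\label{pro:metabelian}
For $a,b\geq2$ there is an integer $N=N(a,b)\geq1$ with the following property. If $G$ is metabelian and there is an $a\times b$ magic rectangle in $(G,J)$, over any $\ZZ/d$, then $J^N=1$.
\end{pro}

\begin{proof}
Let $Q$ be the abelian group with generators $q_{ij}$ in which every row and every column has product $1$. Then $Q\cong\ZZ^{a-1}\otimes\ZZ^{b-1}$, and a row or column with one entry omitted is part of a basis. Consider the linear equations
\begin{equation}\label{eq:syz}
\sum_jw_{ij}(q_{ij}-1)=0,\qquad\sum_iw_{ij}(q_{ij}-1)=0.
\end{equation}
In the completion of $\QQ[Q]$ at the augmentation ideal they are solved by the power series $w_{ij}=\log(q_{ij})/(q_{ij}-1)$, which have constant term $1$. The completion is flat over $\QQ[Q]$, so this solution is a linear combination of solutions over $\QQ[Q]$. Replacing the coefficients of the combination by their constant terms and clearing denominators, we obtain a solution of \eqref{eq:syz} over $\ZZ[Q]$ in which all $w_{ij}$ have the same augmentation $N\geq1$.

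We may assume that the entries generate $G$. The normal subgroup $M=\langle J\rangle[G,G]$ is abelian, and $G/M$ is a quotient of $Q$. Use the Kaloujnine--Krasner embedding of $G$ in $M'\rtimes G/M$, where $M'$ is the module of functions $G/M\to M$. It sends $J$ to a $Q$-invariant element $y\in M'$. Let $f_{ij}\in M'$ be the first coordinate of the image of $A_{ij}$.

Fix a row or column and number its entries $1,\dots,r$. Definition \ref{def:rect} gives
$$
(q_k-1)f_l=(q_l-1)f_k,\qquad\sum_ku_kf_k=\epsilon y,
$$
where $u_k=q_1\cdots q_{k-1}$, and $\epsilon$ is $1$ for the first row and $0$ otherwise. The vector $(w_k-w_rq_ru_k)_k$ has last entry zero, and it is a relation among the elements of the regular sequence $q_1-1,\dots,q_{r-1}-1$. It is therefore a combination of Koszul relations, so it annihilates $(f_k)_k$. Hence $\sum_kw_kf_k=\epsilon Ny$. The sum $\sum_{i,j}w_{ij}f_{ij}$ thus equals $Ny$ when computed by rows and $0$ when computed by columns.
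\end{proof}

\section{Magic rectangles from algebraic $K$-theory}\label{sec:K1}

In this section we turn classes in $K_1$ into magic rectangles with four rows, and then produce a class of order $p$ that needs only five columns. Both steps use the matrices
\begin{equation}\label{eq:nu}
\nu(x,y)=\begin{pmatrix}x\\1\end{pmatrix}y\begin{pmatrix}1&-x\end{pmatrix}=\mat{xy}{-xyx}{y}{-yx},
\end{equation}
which have square zero for any elements $x,y$ of a ring.

\subsection{A central extension}

Let $R$ be a unital ring and $\Omega$ a countably infinite set. Write $\cC(R)$ for the ring of $\Omega\times\Omega$ matrices over $R$ with finitely many non-zero entries in each row and each column. The invertible matrices that differ from the identity in finitely many entries form a normal subgroup $\GL(R)$ of $\cC(R)^\times$. Its commutator subgroup $E(R)$ is also normal in $\cC(R)^\times$, and $K_1(R)=\GL(R)/E(R)$. We set
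$$
\widehat G(R)=\cC(R)^\times/E(R).
$$

\begin{lem}\label{lem:central}
The subgroup $K_1(R)$ is central in $\widehat G(R)$.
\end{lem}

\begin{proof}
Let $g\in\cC(R)^\times$ and $1+c\in\GL(R)$. Choose a diagonal idempotent $e$ with finitely many non-zero entries such that $c=ece$. The matrices $U=gc$ and $V=eg^{-1}$ have finitely many non-zero entries, and
$$
g(1+c)g^{-1}=1+UV,\qquad1+c=1+VU.
$$
These have the same class in $K_1(R)$. Indeed, after restricting to a finite block, both are obtained up to an identity summand from $\left(\begin{smallmatrix}1&U\\-V&1\end{smallmatrix}\right)$ by elementary operations.
\end{proof}

\subsection{Four rows}

Let $S$ be the unilateral shift matrix on $\NN$ and $S^*$ its transpose. Then $S^*S=1$ and $SS^*=1-P$, where $P$ is the projection on the first coordinate. We take $\Omega=\NN\sqcup\NN$.

\begin{construction}\label{con:xi}
Define four matrices in $\cC(\ZZ)$ by
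$$
\xi_1=\mat{1}{-S}{S^*}{-1},\quad\xi_2=\mat{-1}{1}{-1}{1},\quad
\xi_3=\mat{0}{S-1}{0}{0},\quad\xi_4=\mat{0}{0}{1-S^*}{0}.
$$
They satisfy
\begin{equation}\label{eq:xi}
\xi_1+\xi_2+\xi_3+\xi_4=0,\qquad\xi_2^2=\xi_3^2=\xi_4^2=0.
\end{equation}
Put $\xi=\nu(S,S^*)$ and let $\Pi=\left(\begin{smallmatrix}P&0\\0&0\end{smallmatrix}\right)$, a diagonal matrix unit. Since $S^*P=PS=0$ we have
\begin{equation}\label{eq:xi1}
\xi_1=\xi+\Pi,\qquad\xi^2=\xi\Pi=\Pi\xi=0.
\end{equation}
\end{construction}

\begin{pro}\label{pro:fourrows}
Let $R$ be a ring with $dR=0$, and let $\eta_1,\dots,\eta_b\in R$ satisfy $\eta_j^2=0$ and $\sum_j\eta_j=0$. Let $\kappa\in K_1(R)$ be the class of the unit $(1+\eta_1)\cdots(1+\eta_b)$. Then the matrices
$$
A_{ij}=1+\xi_i\eta_j\qquad(1\leq i\leq4,\ 1\leq j\leq b)
$$
give a $4\times b$ magic rectangle over $\ZZ/d$ in $(\widehat G(R),\kappa)$. If $d$ is a prime $p$ and the $\eta_j$ lie in a nilpotent ideal, the entries generate a finite $p$-group.
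\end{pro}

\begin{proof}
The $\xi_i$ have integer entries, so they commute with the $\eta_j$. As $\eta_j^2=0$, the product of any two of $\xi_1\eta_j,\dots,\xi_4\eta_j$ is zero. Hence $A_{ij}^d=1+d\xi_i\eta_j=1$, the entries of column $j$ commute, and their product is $1+(\sum_i\xi_i)\eta_j=1$. For $i\geq2$ we have $\xi_i^2=0$, and the same argument applies to row $i$.

For the first row, \eqref{eq:xi1} gives
$$
A_{1j}=(1+\xi\eta_j)(1+\Pi\eta_j),
$$
and every factor of the first kind commutes with every factor of the second kind. The factors $1+\xi\eta_j$ commute with each other and have product $1$, because $\xi^2=0$. The factor $1+\Pi\eta_j$ lies in $\GL(R)$ and represents the class of $1+\eta_j$, so it is central in $\widehat G(R)$ by Lemma \ref{lem:central}. Thus in $\widehat G(R)$ the entries of the first row commute and have product $\kappa$.

If the $\eta_j$ lie in a nilpotent ideal $I$, then the $A_{ij}$ lie in the nilpotent group $1+\cC(I)$. A nilpotent group generated by finitely many elements of order dividing $p$ is a finite $p$-group.
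\end{proof}

\begin{ex}\label{ex:two}
Let $R=\FF_2[\eta_1,\eta_2]/(\eta_1^2,\eta_2^2)$ and $\eta_3=\eta_1+\eta_2$. Then $\kappa$ has determinant $1+\eta_1\eta_2\neq1$. We obtain a $4\times3$ magic rectangle over $\ZZ/2$ with phase $-1$.
\end{ex}

\subsection{A determinant}

For the rest of this section $p$ is an odd prime. Let $T$ be the free associative $\ZZ_{(p)}$-algebra on $\eta_1,\dots,\eta_4$ modulo the words of length greater than $p$. Put
$$
\eta_5=-(\eta_1+\eta_2+\eta_3+\eta_4),\qquad R_p=T/(p,\eta_1^2,\dots,\eta_5^2).
$$
The ring $R_p$ is finite, and the five elements $\eta_j$ satisfy all hypotheses of Proposition \ref{pro:fourrows}. We must show that the resulting class $\kappa\in K_1(R_p)$ is non-trivial.

Each rotation class of non-constant words of length $p$ has exactly $p$ elements. Let $\gamma(z_1,\dots,z_4)$ be the non-commutative polynomial obtained by adding up one word from each such class in four letters. In any ring,
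\begin{equation}\label{eq:gamma}
p\,\gamma(z_1,\dots,z_4)\equiv(z_1+\dots+z_4)^p-(z_1^p+\dots+z_4^p)
\end{equation}
modulo the additive span of commutators. By a \emph{trace} we mean an additive map $t$ with $t(xy)=t(yx)$.

\begin{lem}\label{lem:det}
Let $t:R_p\to\ZZ/p$ be a trace that vanishes on words of length different from $p$. Then there is a homomorphism $D:K_1(R_p)\to\ZZ/p$ with
$$
D(\kappa)=-t(\gamma(\eta_1,\dots,\eta_4)).
$$
\end{lem}

\begin{proof}
Choose an integer lift of the value of $t$ on each rotation class of words in $\eta_1,\dots,\eta_4$. Take the lift to be zero on words of length different from $p$ and on $\eta_1^p,\dots,\eta_4^p$. This defines a $\ZZ_{(p)}$-linear trace $\tilde t:T\to\ZZ_{(p)}$ that reduces to $t$. Let $T_+$ be the ideal generated by the $\eta_j$. For $c\in M_n(T_+)$ put
\begin{equation}\label{eq:log}
\widetilde D(1+c)=\tilde t(\tr\log(1+c))=\sum_{k=1}^p\frac{(-1)^{k-1}}{k}\,\tilde t(\tr c^k)\in\QQ.
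\end{equation}
By the Baker--Campbell--Hausdorff formula in $M_n(T_+\otimes\QQ)$, the map $\widetilde D$ is a homomorphism. It is invariant under conjugation by $\GL_n(\ZZ_{(p)})$. Hence it extends to a homomorphism on
$$
\GL_n(T)=(1+M_n(T_+))\rtimes\GL_n(\ZZ_{(p)})
$$
that vanishes on the second factor. These maps are compatible as $n$ grows.

We claim that $\widetilde D$ takes values in $\ZZ_{(p)}$. Only the term $k=p$ of \eqref{eq:log} is in question, and it depends only on the linear part $\sum_{i\leq4}C_i\eta_i$ of $c$. The coefficient of $\eta_{i_1}\cdots\eta_{i_p}$ in $\tr c^p$ is $\tr(C_{i_1}\cdots C_{i_p})$, which is invariant under rotation. Since $\tilde t$ vanishes on the constant words, $\tilde t(\tr c^p)$ is divisible by $p$. This proves the claim.

The map $\GL_n(T)\to\GL_n(R_p)$ is surjective because $T$ is local. An element of its kernel has the form $(1+c)g$, where $g\in\GL_n(\ZZ_{(p)})$ and $c\in M_n(T_+)$ maps to zero in $M_n(R_p)$. For such $c$ every $\tilde t(\tr c^k)$ is divisible by $p$. Moreover, the linear part of $c$ is divisible by $p$, so $\tilde t(\tr c^p)$ is divisible by $p^p$. Thus $\widetilde D$ vanishes modulo $p$ on the kernel, and it induces a homomorphism $D:K_1(R_p)\to\ZZ/p$.

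Finally, $\widetilde D(1+\eta_j)=\tilde t(\eta_j^p)/p$. This is zero for $j\leq4$. For $j=5$ it equals $-\tilde t(\gamma(\eta_1,\dots,\eta_4))$ by \eqref{eq:gamma}.
\end{proof}

\subsection{Five columns}

Let $\cF=\ZZ\langle x,y,x',y'\rangle$ be the free ring on four generators, and put
$$
(z_1,z_2,z_3,z_4)=(xy,\,-yx,\,x'y',\,-y'x'),\qquad\rho=z_1+z_2+z_3+z_4.
$$
The ring $\cF/(\rho)$ is the preprojective algebra of the quiver with two loops, and $\gamma(z_1,\dots,z_4)$ represents the class $\rho^p/p$ studied in \cite{Schedler}. We detect this class by an explicit trace.

\begin{lem}\label{lem:preproj}
There is a trace $t_0:\cF\to\ZZ/p$ that vanishes on the ideal $(\rho)$ and on all words whose total degree in $y,y'$ is different from $p$, and that satisfies $t_0(\gamma(z_1,\dots,z_4))=-1$.
\end{lem}

\begin{proof}
Let $\Lambda=\FF_p[\lambda]$. The additive group of $\Lambda$ acts on the polynomial ring $\Lambda[u,v]$ by the $\Lambda$-algebra automorphisms
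$$
\phi_\mu(u)=u+\mu v,\qquad\phi_\mu(v)=v\qquad(\mu\in\Lambda).
$$
These do not change the coefficient in $\Lambda$ of $u^{p-1}v$, since the only other monomial that could contribute to it is $u^p$, and its contribution is $p\mu=0$. Let $B$ be the skew group ring of this action. Its elements are finite sums $\sum_\mu g_\mu[\mu]$ with $g_\mu\in\Lambda[u,v]$, and $[\mu]g=\phi_\mu(g)[\mu]$. By the invariance just noted,
$$
t_B\Big(\sum_\mu g_\mu[\mu]\Big)=\text{the coefficient of }\lambda u^{p-1}v\text{ in }g_0
$$
defines a trace $B\to\ZZ/p$. Let $t_0$ be its composite with the homomorphism $\cF\to B$ given by
$$
x\mapsto[\lambda],\qquad y\mapsto[-\lambda]\,u,\qquad x'\mapsto[1],\qquad y'\mapsto-\lambda\,[-1]\,u.
$$
The degree condition is clear. The elements $z_1,\dots,z_4$ map to
\begin{equation}\label{eq:z}
u,\qquad-(u-\lambda v),\qquad-\lambda u,\qquad\lambda(u-v).
\end{equation}
Their sum is zero, so $t_0$ vanishes on $(\rho)$.

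The expressions \eqref{eq:z} also sum to zero in the commutative ring $\ZZ[\lambda,u,v]$. By \eqref{eq:gamma}, the image of $\gamma(z_1,\dots,z_4)$ in $B$ is therefore the reduction modulo $p$ of the integer polynomial
$$
-\frac1p\Big(u^p-(u-\lambda v)^p-\lambda^pu^p+\lambda^p(u-v)^p\Big).
$$
The coefficient of $u^{p-1}v$ in this polynomial is $\lambda^p-\lambda$, so $t_B$ takes the value $-1$ on it.
\end{proof}

\begin{pro}\label{pro:kappa}
The class $\kappa\in K_1(R_p)$ has order $p$.
\end{pro}

\begin{proof}
Put $s=xy+x'y'$ and consider the following square-zero matrices over $\cF$:
$$
Y_1=\nu(x,y),\quad Y_2=\nu(x',y'),\quad Y_3=\nu(1,-s),\quad Y_4=\nu(0,s-y-y').
$$
Their entries are homogeneous of degree one in $y,y'$. By \eqref{eq:nu},
\begin{equation}\label{eq:Y}
Y_1+Y_2+Y_3+Y_4=\mat{0}{*}{0}{\rho},
\end{equation}
and this matrix has square zero modulo $\rho$. It follows that
$$
t(\eta_{i_1}\cdots\eta_{i_k})=t_0(\tr(Y_{i_1}\cdots Y_{i_k}))
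$$
defines a trace on $R_p$ that vanishes on words of length different from $p$.

We compute $t(\gamma(\eta_1,\dots,\eta_4))$ by working in $\cF/[\cF,\cF]$, the free abelian group on rotation classes of words. There \eqref{eq:gamma} and \eqref{eq:Y} give $p\tr\gamma(Y_1,\dots,Y_4)=\rho^p$. Since $p$ is odd we have $z_1^p+z_2^p=z_3^p+z_4^p=0$ in this group, so also $p\,\gamma(z_1,\dots,z_4)=\rho^p$. Cancelling $p$ and applying $t_0$ we obtain
$$
t(\gamma(\eta_1,\dots,\eta_4))=t_0(\gamma(z_1,\dots,z_4))=-1.
$$
Lemma \ref{lem:det} now gives $D(\kappa)=1$. On the other hand $\kappa^p=1$, because $(1+\eta_j)^p=1$ for every $j$ and $K_1(R_p)$ is abelian.
\end{proof}

\begin{thm}\label{thm:45}
Let $d\geq2$ and let $\zeta$ be a $d$-th root of unity of squarefree order. There is a $4\times5$ magic rectangle over $\ZZ/d$ with phase $\zeta$ in some $U(m)$. If $d$ is a prime $p$, its entries can be chosen to generate a finite $p$-group.
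\end{thm}

\begin{proof}
For an odd prime $p$, Propositions \ref{pro:fourrows} and \ref{pro:kappa} give a $4\times5$ magic rectangle over $\ZZ/p$ in a pair $(G,J)$, where $G$ is a finite $p$-group and $J$ has order $p$. For $p=2$ we add two columns of identity elements to Example \ref{ex:two}. Induced representations then give unitary rectangles with any $p$-th root of unity as phase.

In general $\zeta$ is a product of roots of unity whose orders are primes dividing $d$. The entrywise tensor product of the corresponding rectangles is a magic rectangle over $\ZZ/d$ with phase $\zeta$.
\end{proof}

\section{Magic rectangles from surfaces}\label{sec:surf}

In this section we obtain phases of arbitrary order. We encode the phase by a cohomology class and show that this class comes from a finite group. All cohomology has coefficients in $\ZZ/d$.

\begin{defn}
A regular CW structure on a closed surface is \emph{flag} if every non-empty family of pairwise intersecting closed $2$-cells has non-empty contractible intersection.
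\end{defn}

We fix a closed connected oriented surface $L$ of positive genus with a flag CW structure. We write $\Gamma$ for its $1$-skeleton, with an orientation chosen on each edge, and call the closed $2$-cells \emph{faces}.

\subsection{Graph products}

Given a finite simple graph, the associated \emph{graph product} of copies of $\ZZ/d$ has one generator of order $d$ for each vertex, with the relations that adjacent generators commute. We need the degree two case of the known fact that these groups are good in the sense of Serre \cite[Ch.~I, \S2.6]{Serre}.

\begin{lem}\label{lem:good}
Let $W$ be such a graph product and $H\subset W$ a subgroup of finite index. Every class in $H^2(H)$ vanishes on some subgroup of finite index in $H$.
\end{lem}

\begin{proof}
We use induction on the number of generators. If they all commute then $W$ is finite. Otherwise choose a generator $u$ that is not adjacent to all the others. Then $W=W_1*_{W_3}W_2$, where $W_1$ is generated by all generators except $u$, $W_2$ by $u$ and its neighbours, and $W_3$ by the neighbours of $u$. These are graph products with fewer generators, and each is a retract of $W$.

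The group $H$ acts on the Bass--Serre tree with finitely many orbits. This gives an exact sequence
$$
\bigoplus_eH^1(H_e)\to H^2(H)\to\bigoplus_vH^2(H_v),
$$
where the sums run over the stabilizers of orbit representatives of edges and vertices. The sequence is natural under passage to subgroups of finite index. Each stabilizer has finite index in a retract of $W$. Hence, given a subgroup of finite index in each of these stabilizers, there is a normal subgroup of finite index in $H$ that meets each stabilizer inside the given subgroup.

By induction we may therefore shrink $H$ so that our class vanishes on all vertex stabilizers. It then comes from homomorphisms $H_e\to\ZZ/d$. Shrinking $H$ again so that these homomorphisms vanish, we kill the class.
\end{proof}

Now let $W$ be the graph product with one generator $u_f$ for each face $f$ of $L$, where two generators commute when the faces intersect. We use the standard model of $BW$ \cite{Davis}: it is the union of the subspaces $\prod_{f\in\sigma}B(\ZZ/d)$ of $\prod_fB(\ZZ/d)$, where $\sigma$ runs over the families of pairwise intersecting faces and $B(\ZZ/d)$ has a single vertex. For a closed cell $c$ of $L$, let $W_c$ be the finite abelian subgroup generated by the $u_f$ with $f\supset c$. Put
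$$
Z=\bigcup_cc\times BW_c\ \subset\ L\times BW.
$$
This space contains $L=L\times\{*\}$. For a subgroup $H\subset W$ of finite index, let $Z_H\to Z$ be the pull-back of the covering $BH\to BW$, and let $L_H\subset Z_H$ be the preimage of $L$. It is a disjoint union of copies of $L$.

\begin{lem}\label{lem:pair}
The projection $Z_H\to BH$ induces an isomorphism $H^2(Z_H,L_H)\cong H^2(H)$, natural in $H$.
\end{lem}

\begin{proof}
Consider an open cell of $BH$ of positive dimension, and let $\sigma$ be the set of coordinates in which its image in $BW$ is not the base point. Its preimage in $Z_H$ is its product with the contractible complex $\bigcap_{f\in\sigma}f$. Filtering by the skeleta of $BH$, we see that $(Z_H,L_H)\to(BH,BH^{(0)})$ induces an isomorphism in cohomology. As $BH^{(0)}$ is discrete, $H^2(BH,BH^{(0)})=H^2(H)$.
\end{proof}

\subsection{A cohomology class}

Let $W^0$ be the kernel of the homomorphism $W\to\ZZ/d$ that sends every $u_f$ to $1$, and put $W_c^0=W_c\cap W^0$. These groups are as follows.
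\begin{enumerate}
\item For a face $f$ the group $W_f^0$ is trivial.
\item For an edge $e$ with the face $f$ on its left and $f'$ on its right, $W_e^0$ is cyclic of order $d$ with generator $x_e=u_fu_{f'}^{-1}$.
\item For a vertex $v$ the $\ZZ/d$-module $W_v^0$ is generated by the $x_e$ with $e$ incident to $v$, subject to the single relation
\begin{equation}\label{eq:vertex}
\prod_{e\text{ leaving }v}x_e\prod_{e\text{ entering }v}x_e^{-1}=1.
\end{equation}
\end{enumerate}
Write $Z^0=Z_{W^0}$. Then $Z^0=\bigcup_cc\times K_c$, where $K_c$ is the preimage of $BW_c$ in $BW^0$. Since $W_c$ maps onto $\ZZ/d$, the space $K_c$ is connected and is a classifying space for $W_c^0$. The subspace $L_{W^0}$ consists of $d$ copies of $L$. Let $L_0$ be the copy over the base point of $BW^0$, and set
$$
X=Z^0/L_0.
$$
Filter $X$ by the dimension of $c$. The bottom stage is $X_0=\bigvee_vK_v$, the next quotient is $\bigvee_e\Sigma K_e$, and the last quotient $\bigvee_f\Sigma^2K_f$ is contractible. Identify $H^1(K_e)$ with $\ZZ/d$ by evaluation on $x_e$. The exact sequence of the pair $(X,X_0)$ becomes
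\begin{equation}\label{eq:les}
H^1(X)\to\bigoplus_v\Hom(W_v^0,\ZZ/d)\xrightarrow{\ \delta\ }\bigoplus_e\ZZ/d\xrightarrow{\ \partial\ }H^2(X)\to\bigoplus_vH^2(W_v^0),
\end{equation}
where $(\delta\chi)_e=\chi_w(x_e)-\chi_v(x_e)$ for an edge $e$ from $v$ to $w$. By \eqref{eq:vertex},
\begin{equation}\label{eq:total}
\sum_e(\delta\chi)_e=0\qquad\text{for all }\chi.
\end{equation}

Since $L$ has positive genus, there are a cellular $1$-cocycle $\alpha$ on $L$ and a $1$-cycle $\sum_ez_e\,e$ with $\sum_e\alpha(e)z_e=1$. We also write $\alpha$ for the pull-backs of its class along the projections to $L$. The assignment $x_e\mapsto z_e$ respects \eqref{eq:vertex}, so by \eqref{eq:les} it comes from a class $\beta\in H^1(X)=H^1(Z^0,L_0)$. Define
$$
\theta=\alpha\cup\beta\ \in\ H^2(Z^0,L_0)=H^2(X).
$$
The cocycle $\alpha$ defines a class relative to the vertices of $L$, so $\theta$ lifts to $H^2(X,X_0)$. On $(e,\partial e)\times(K_e,*)$ this lift is the cross product of the restrictions of $\alpha$ and $\beta$. Hence, up to an overall sign,
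\begin{equation}\label{eq:theta}
\theta=\pm\,\partial\big((\alpha(e)z_e)_e\big).
\end{equation}

\begin{pro}\label{pro:finite}
There are a finite group $\Delta$ and a map $X\to B\Delta$ such that $\theta$ lies in the image of $H^2(\Delta)$.
\end{pro}

\begin{proof}
We first show that $\theta$ vanishes on a finite cover of $X$. For a subgroup $H\subset W^0$ of finite index write $L_H=P_H\sqcup P'_H$, where $P_H$ is the preimage of $L_0$. Collapsing each component of $P_H$ in $Z_H$ to a point gives a finite cover $X_H$ of $X$, and $H^2(X_H)=H^2(Z_H,P_H)$.

Consider the class in $H^1(L_H)$ that equals $0$ on $P_H$ and $\alpha$ on $P_H'$. The obstruction to extending it over $Z_H$ lies in $H^2(Z_H,L_H)\cong H^2(H)$ and is natural in $H$. By Lemma \ref{lem:good} we can choose $H$ so that the obstruction vanishes. Let $\alpha'\in H^1(Z_H)$ be an extension. The pull-back of $\theta$ is
\begin{equation}\label{eq:split}
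\alpha'\cup\beta+(\alpha-\alpha')\cup\beta\ \in\ H^2(Z_H,P_H).
\end{equation}
The class $\alpha-\alpha'$ lifts to $H^1(Z_H,P'_H)$, while $\beta$ lies in $H^1(Z_H,P_H)$. So the second term of \eqref{eq:split} comes from $H^2(Z_H,L_H)\cong H^2(H)$. By Lemma \ref{lem:good} it vanishes after we shrink $H$.

The class $\alpha'$ vanishes on $P_H$, so it comes from $H^1(X_H)$. The first term of \eqref{eq:split} is thus the product of a class in $H^1(X_H)$ with $\beta$, and it vanishes on the cyclic cover of $X_H$ defined by $\beta$. We conclude that $\theta$ vanishes on some connected finite regular cover $X'\to X$.

Let $X''\to X'$ be the cover with group $H_1(X';\ZZ/d)$. This group is finite because $X$ has finite skeleta. The cover $X''\to X$ is regular; let $\Delta$ be its group, and let $\Delta'$ be the group of $X'\to X$. In the Cartan--Leray spectral sequence of $X'\to X$ the class $\theta$ has positive filtration, with leading term in $H^1(\Delta';H^1(X'))$. The map $H^1(X')\to H^1(X'')$ is zero. By naturality $\theta$ has filtration two in the spectral sequence of $X''\to X$, which means that it comes from $H^2(\Delta)$.
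\end{proof}

\subsection{The solution}

\begin{pro}\label{pro:surface}
Let $\Gamma$ be the $1$-skeleton of a flag CW structure on a closed connected oriented surface of positive genus. Then for every $d$ and every $\tau$ the incidence system $(\Gamma,\tau)$ over $\ZZ/d$ has an operator solution.
\end{pro}

\begin{proof}
Choose a class in $H^2(\Delta)$ that pulls back to $\theta$, and let
$$
1\to\langle J\rangle\to G\to\Delta\to1
$$
be the corresponding central extension, with $J$ of order $d$. Then $\theta$ is the obstruction to lifting $X\to B\Delta$ to $BG$. It vanishes on $X_0$ by \eqref{eq:theta}, so each induced homomorphism $W_v^0\to\Delta$ lifts to a homomorphism $s_v:W_v^0\to G$. For an edge $e$ from $v$ to $w$ we have
$$
s_w(x_e)=J^{\lambda_e}s_v(x_e)\qquad\text{for some }\lambda_e\in\ZZ/d.
$$
Up to sign, $(\lambda_e)_e\in H^2(X,X_0)$ is the obstruction to extending the chosen lift from $X_0$ to $X$. Therefore $\partial((\lambda_e)_e)=\pm\theta$. From \eqref{eq:les}, \eqref{eq:total} and \eqref{eq:theta} we obtain
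$$
\sum_e\lambda_e=\pm\sum_e\alpha(e)z_e=\pm1.
$$
Put $A_e=s_v(x_e)$, where $v$ is the initial vertex of $e$. For any vertex $w$, the elements $A_e$ with $e$ incident to $w$ lie in $s_w(W_w^0)\langle J\rangle$, an abelian group of exponent $d$. By \eqref{eq:vertex} they satisfy
$$
\prod_{e\text{ leaving }w}A_e\prod_{e\text{ entering }w}A_e^{-1}=J^{\tau_0(w)},\qquad\tau_0(w)=\sum_{e\text{ entering }w}\lambda_e.
$$
The finite group $G$ has a unitary representation in which $J$ acts as $\omega$. This gives an operator solution of $(\Gamma,\tau_0)$ with $|\tau_0|=\pm1$, and Lemma \ref{lem:minor} completes the proof.
\end{proof}

\begin{thm}\label{thm:88}
Let $d\geq2$ and let $\zeta$ be any $d$-th root of unity. There is an $8\times8$ magic rectangle over $\ZZ/d$ with phase $\zeta$ in some $U(m)$.
\end{thm}

\begin{proof}
Divide the torus $(\RR/4\ZZ)^2$ into sixteen unit squares. A family of pairwise intersecting arcs $[k,k+1]$ in $\RR/4\ZZ$ consists of one arc or of two adjacent arcs, and its intersection is an arc or a point. Applying this in each coordinate shows that the cell structure is flag. Its $1$-skeleton is bipartite with eight vertices on each side, so it is a subgraph of $K_{8,8}$. Now apply Proposition \ref{pro:surface} and Lemma \ref{lem:minor}.
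\end{proof}

\section{Applications}\label{sec:app}

\subsection{Incidence systems}

Arkhipov \cite{Arkhipov} showed that a connected graph carries a contextual incidence system over $\ZZ/2$ exactly when it is not planar. Our results give sufficient conditions of the same type that do not depend on the modulus. The $1$-skeleton of the torus used above is the graph of the $4$-dimensional cube.

\begin{cor}\label{cor:graphs}
Let $(\Gamma,\tau)$ be an incidence system over $\ZZ/d$. It has an operator solution in each of the following cases.
\begin{enumerate}
\item $d$ is squarefree and $\Gamma$ has a $K_{4,5}$ minor.
\item $\Gamma$ has the $4$-dimensional cube as a minor.
\item $\Gamma$ is simple and has average degree at least $c_0$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:minor}, together with Theorem \ref{thm:45} and Proposition \ref{pro:surface} respectively. Part (3) follows from part (2), since by Mader's theorem \cite{Mader} a sufficiently large average degree forces any given minor.
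\end{proof}

\subsection{Non-local games}

Fix a non-zero $k\in\ZZ/d$. In the $a\times b$ magic rectangle game the referee chooses a cell uniformly at random, and sends its row to Alice and its column to Bob. Each player fills in the line received with elements of $\ZZ/d$. The entries must sum to $k$ for the first row and to $0$ for every other line. The players win if these conditions hold and they agree on the chosen cell.

\begin{cor}\label{cor:games}
The $4\times5$ game has a perfect finite-dimensional quantum strategy whenever $k$ has squarefree order in $\ZZ/d$, and its classical value is $19/20$. The $8\times8$ game has such a strategy for every $k$, and its classical value is $63/64$.
\end{cor}

\begin{proof}
Take a magic rectangle in $U(m)$ with phase $\omega^k$. The players share a maximally entangled state of local dimension $m$. Alice measures the matrices in her row, and Bob measures the transposes of those in his column. They always win.

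An optimal deterministic strategy consists of two tables, one satisfying the row conditions and one satisfying the column conditions. Their totals are $k$ and $0$, so they differ in at least one cell. They can be chosen to differ in exactly one.
\end{proof}

\subsection{Mermin classes}

A topological realization of a linear system is a $2$-complex $Y$ with a $1$-cell for each variable and a $2$-cell for each equation. In \cite{Okay} an operator solution in $U(m)$ is sent to a class in $C(d,m)(Y)$. Its image under the natural map $\cl:C(d,m)(Y)\to H^2(Y;\ZZ/d)$ is, up to sign, the class of the right-hand side.

\begin{cor}
There is a system of $16$ equations in $32$ variables, with integer coefficients and right-hand sides, that is realized by the torus and has the following property. For every $d\geq2$ it has an operator solution over $\ZZ/d$ in some $U(m)$ whose class in $C(d,m)(S^1\times S^1)$ is mapped by $\cl$ to a generator of $H^2(S^1\times S^1;\ZZ/d)$.
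\end{cor}

\begin{proof}
Take the incidence system of the $4\times4$ grid on the torus, with $\tau$ equal to $1$ at one vertex and $0$ elsewhere. The dual cell structure is a topological realization, and $\tau$ evaluates to $\pm1$ on the fundamental class. Proposition \ref{pro:surface} provides the solution.
\end{proof}

\begin{rem}
Projective planar graphs carry no contextual incidence system for odd $d$; see \cite{SZ,DDZ}. So the sizes $3\times3$ and $3\times4$ cannot replace $4\times5$ in Theorem \ref{thm:45}. Up to transposition, the theorem covers every rectangle with both sides at least $4$, except the $4\times4$ square. We do not know whether that square, which has a possibly infinite-dimensional solution by \cite{SZ}, has a finite-dimensional one for odd $d$. Nor do we know whether a fixed $3\times b$ rectangle works for all primes, or whether the $4\times5$ rectangle admits phases whose order is not squarefree.
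\end{rem}

\end{document}
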